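\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\newcommand{\red}{\rightsquigarrow}

\begin{document}

\title[Skeleta of shellable complexes]{Skeleta of shellable complexes are set-theoretic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of equations defining a Stanley--Reisner ideal up to radical over an infinite field of any characteristic. We prove that every proper skeleton of a pure shellable complex is a set-theoretic complete intersection, and that a shellable complex needs at most one equation more than its projective dimension.
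\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is an infinite field and $S=K[x_1,\ldots,x_n]$. The \textit{arithmetical rank} $\ara I$ of an ideal $I$ is the least number of elements generating an ideal with the same radical as $I$. If $\ara I=\height I$, then $I$ is a \textit{set-theoretic complete intersection}. For the Stanley--Reisner ideal $I_\Delta$ of a simplicial complex $\Delta$, Lyubeznik \cite{Ly} found the following lower bound:

\begin{Theorem}\label{th:Ly}
We have $\pd S/I_\Delta\le\ara I_\Delta$.
\end{Theorem}

It is a long-standing problem to decide when equality holds and how far it can fail. Cohen--Macaulayness does not imply equality, as Yan \cite{Yan} showed. Equality is known, for example, for ideals with a $2$-linear resolution (Morales; see \cite{BT1}), for Cohen--Macaulay ideals of height two \cite{Ki}, for ideals with at most five generators \cite{KRT}, and for polygons in positive characteristic \cite{BT2}. For matroids it is known after localizing at the origin \cite{Va}. Barile--Terai \cite{BT1} control the arithmetical rank when a simplex containing a \textit{new} vertex is attached. A general shelling step has no new vertex, and we know of no published bound in terms of the height alone for pure shellable complexes of height at least three.

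Our purpose is to handle such steps. The case of main interest is characteristic zero. Write $\Delta^{[t]}$ for the skeleton consisting of the faces of $\Delta$ with at most $t$ elements. In Section 5 we prove the next three theorems.

\begin{Theorem}\label{th:skel}
Let $\Sigma$ be a shellable complex, and let $t\ge0$ be smaller than the cardinality of every facet of $\Sigma$. Then $I_{\Sigma^{[t]}}$ is a set-theoretic complete intersection.
\end{Theorem}

\begin{Theorem}\label{th:shell}
If $\Delta$ is shellable, not necessarily pure, then
\[
\pd S/I_\Delta\le\ara I_\Delta\le\pd S/I_\Delta+1.
\]
\end{Theorem}

\begin{Theorem}\label{th:mono}
For every simplicial complex $\Delta$ and every $t\geq 0$,
\[
\ara I_\Delta\le\max\{\ara I_{\Delta^{[t]}},\,n-t,\,4\}.
\]
In particular, $\ara I_\Delta\le\ara I_{\Delta^{[t]}}$ if $n-t\ge4$.
\end{Theorem}

There is no restriction on the height, the dimension or the number of vertices in Theorems \ref{th:skel} and \ref{th:shell}. We do not decide whether the term $+1$ in Theorem \ref{th:shell} can always be removed.

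All three come from a statement about arbitrary ideals, proved in Section 4:

\begin{Theorem}\label{th:add}
Let $I\subset S$ be an ideal and let $P$ be generated by $c$ of the variables. Assume that $\sqrt{I+P}=(u)+P$, where $u$ is a squarefree monomial, possibly $1$, in the other variables. Then for every $w\in S$,
\[
\ara\bigl(I\cap(P+(w))\bigr)\le\max\{\ara I,\,c+1,\,4\}.
\]
\end{Theorem}

The last step of its proof is the determinant construction of Barile \cite{Ba}, Barile--Terai \cite{BT1} and Kimura \cite{Ki}. That construction applies once all but one of the equations of $I$ lie in $P$. The new point, which occupies Sections 2 and 3, is that this can always be arranged. Modulo $P$ the equations form a unimodular row over a ring in which $u$ is inverted, and we adapt Suslin's patching by resultants \cite{Su} (see also \cite{Lam}) to this row. Suslin's operations have poles along $u$. In Section 2 we make the equations so divisible by $u$ that these poles do no harm.

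\section{Preliminaries}

In this section we fix the notation and collect the known results that we use. See \cite{BH} for background.

A \textit{simplicial complex} on $[n]=\{1,\ldots,n\}$ is a family $\Delta$ of subsets of $[n]$ closed under taking subsets. We do not require the singletons to be faces. For $F\subset[n]$ set $x_F=\prod_{i\in F}x_i$ and $P_F=(x_i:i\notin F)$. Then
\[
I_\Delta=(x_F:F\notin\Delta)=\bigcap_{F\in\Delta}P_F.
\]
The empty family is allowed as the start of an induction; its ideal is $S$, and $\ara S=1$. We have $\pd S/I_\Delta=n-\depth S/I_\Delta$, and every facet has at least $\depth S/I_\Delta$ elements.

Let $R\subset F\subset[n]$. We say that $F$ is \textit{attached to $\Delta$ along $R$} if the subsets of $F$ that are not in $\Delta$ are exactly those containing $R$. In this case
\begin{equation}\label{eq:attach}
I_\Delta+P_F=(x_R)+P_F.
\end{equation}
A complex is \textit{shellable} if its facets can be ordered as $F_1,\ldots,F_m$ so that each $F_k$ is attached, along some $R_k$, to the complex $\langle F_1,\ldots,F_{k-1}\rangle$ generated by the earlier ones. Every skeleton of a shellable complex is shellable (\cite{BW}, Theorem 2.9), and a pure shellable complex is Cohen--Macaulay \cite{BH}.

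\begin{Lemma}\label{lem:two}
If $I$ is a squarefree monomial ideal with $\pd S/I\le2$, then $\ara I=\pd S/I$.
\end{Lemma}

\begin{proof}
The claim is clear if $I$ is principal. Otherwise write $I=mI'$, where $m$ is the greatest common divisor of the monomial generators. Then $\height I'\ge2$ and $\pd S/I'=\pd S/I$, so $S/I'$ is Cohen--Macaulay of codimension two. Kimura (\cite{Ki}, Theorem 4.1) proved that such a squarefree monomial ideal has $\ara I'=2$. Multiply its two equations by $m$ and use Theorem \ref{th:Ly}.
\end{proof}

Let $B$ be a commutative $K$-algebra. On rows $Z=(Z_1,\ldots,Z_r)\in B^r$ we consider the following \textit{operations}:
\begin{enumerate}
\item[(i)] raise one entry to a positive power;
\item[(ii)] add to one entry a $B$-multiple of another entry;
\item[(iii)] multiply one entry by a nonzero element of $K$.
\end{enumerate}
We write $Z\red Z'$ if finitely many operations take $Z$ to $Z'$. Operations preserve the radical of the ideal generated by the row, and they lift along surjections of $K$-algebras. Also $Z\red\gamma Z$ for every $\gamma\in\GL_r(K)$, so we may permute the entries. Finally, set $Z^{(k)}=(Z_1^k,\ldots,Z_r^k)$.

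\section{Divisibility}

In this section we increase the power of an element $u$ dividing a row much faster than we increase the exponents of the remaining factors. Here $B$ is any commutative $K$-algebra and $u\in B$.

\begin{Lemma}\label{lem:transfer}
Let $p,q\in B$, and let $a,m,k\ge1$ and $N\ge2$ be integers with $k\le m$ and $k\le(N-1)a$. Then
\[
(u^ap,\ u^mq)\red\bigl(u^{a+k}p,\ u^{N(2m-k)}q^{2N}\bigr).
\]
\end{Lemma}

\begin{proof}
Set $\rho=u^{2m-k}q^2$ and $z=u^ap-\rho$. Since $\rho$ is a multiple of $u^mq$ and $u^k\rho=(u^mq)^2$, we have
\[
(u^ap,\,u^mq)\red(z,\,u^mq)\red\bigl(z,\,(u^mq)^2+u^kz\bigr)=(z,\,u^{a+k}p).
\]
Both $z$ and $\rho$ are divisible by $u^{\min\{a,m\}}$, and $(N-1)\min\{a,m\}\ge k$. Hence
\[
z^N-(-\rho)^N=u^ap\sum_{i=0}^{N-1}z^i(-\rho)^{N-1-i}\in(u^{a+k}p).
\]
So we can replace $z$ by $\rho^N$. It remains to exchange the two entries.
\end{proof}

\begin{Lemma}\label{lem:weights}
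Let $r\ge4$, $h_1,\ldots,h_r\in B$ and $0<\varepsilon\le1$. There are integers $M\ge1$, $0\le e\le\varepsilon M$ and $1\le n_j\le\varepsilon M$ such that
\[
(uh_1,\ldots,uh_r)\red u^M\bigl(h_1^2,\ u^eh_2^{n_2},\ \ldots,\ u^eh_r^{n_r}\bigr).
\]
\end{Lemma}

\begin{proof}
At every stage the $j$-th entry will be given as $u^mh_j^\nu$. We call $(m,\nu)$ its \textit{type} and $m/\nu$ its \textit{ratio}. Taking a power does not change the ratio. Lemma \ref{lem:transfer}, applied to entries $i$ and $j$, changes their types by
\begin{equation}\label{eq:type}
(a,\nu_i),\ (m,\nu_j)\ \longmapsto\ (a+k,\nu_i),\ \bigl(N(2m-k),\,2N\nu_j\bigr).
\end{equation}
Fix an integer $Q\ge5/\varepsilon$.

First we make the ratios of the entries $2,\ldots,r$ at least $Q$, leaving the first entry alone. Given $i\ne j$ and $k\ge1$, raise entry $j$ to a power so that $m\ge k$, and apply (\ref{eq:type}) with $N=k+1$. This makes the ratio of entry $i$ as large as we like, and divides the ratio of entry $j$ by at most $2$. Using $j=2$, we make the ratios of the entries $3,\ldots,r$ at least $2Q$. Using $j=3$, we then make the ratio of entry $2$ at least $Q$. After taking powers, the entries $j\ge2$ have types $(\mu,\nu_j)$ with a common $\mu$ and with $\nu_j\le\mu/Q$. The first entry still has type $(1,1)$.

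Next set $b=2r-1\ge7$. Choose $\tau\ge1$ so large that $M:=2b^\tau$ satisfies $6^\tau\mu\le\varepsilon M$. Define rational numbers by
\[
\xi_\tau=M,\qquad \xi_i=\xi_{i+1}/6+b^i\quad(0\le i<\tau).
\]
Downward induction gives $\xi_i\ge2b^i$. Moreover
\[
6^\tau\xi_0=2b^\tau+\sum_{i=0}^{\tau-1}6^{\tau-i}b^i\le8b^\tau=4M.
\]
Let $m_0$ be the multiple of $\mu$ with $\xi_0\le m_0<\xi_0+\mu$, and set $m_i=\xi_i+6^i(m_0-\xi_0)$. Then $m_{i+1}=6(m_i-b^i)$, so the $m_i$ are integers, and $m_i\ge2b^i$. Raise the entries $j\ge2$ to the power $m_0/\mu$. Their exponent of $u$ is now $m_0$, and the exponent of $h_j$ is at most $m_0/Q$.

We perform rounds $i=0,\ldots,\tau-1$. Before round $i$, the first entry has type $(b^i,1)$ and the others have $u$-exponent $m_i$. In round $i$ we apply (\ref{eq:type}) to the entries $1$ and $j$, for $j=2,\ldots,r$ in turn, with $N=3$ and $k=2b^i$. This is allowed, since $k\le m_i$ and the $u$-exponent $a$ of the first entry satisfies $2a\ge k$. The $u$-exponent of the first entry becomes $b^i+2(r-1)b^i=b^{i+1}$. For $j\ge2$ the $u$-exponent becomes $3(2m_i-2b^i)=m_{i+1}$, and the exponent of $h_j$ is multiplied by $6$.

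After the last round we square the first entry and obtain $u^Mh_1^2$. For $j\geq 2$ the $j$-th entry is $u^{M+e}h_j^{n_j}$, where
\[
e=6^\tau(m_0-\xi_0)\le6^\tau\mu\le\varepsilon M,\qquad
n_j\le\frac{6^\tau m_0}{Q}\le\frac{4M+\varepsilon M}{Q}\le\varepsilon M.\qedhere
\]
\end{proof}

\section{Reduction of rows}

In this section we show that a row of polynomials whose radical is generated by a monomial can be reduced to a single entry.

First we need a form of Suslin's argument that tolerates a squaring after each step. Let $A$ be a commutative $K$-algebra. A \textit{move} on $v\in A^r$ is one of the following:
\begin{enumerate}
\item[(a)] replace $v$ by $\gamma v$, where $\gamma\in\GL_r(K)$;
\item[(b)] for a subset $J\subset\{1,\ldots,r\}$, replace each $v_i$ with $i\notin J$ by an element $v_i'=v_i+\sum_{j\in J}a_{ij}v_j$ with $a_{ij}\in A$, and then square all $r$ entries.
\end{enumerate}

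Let $\delta\ge1$. A row $V\in A[T]^r$ is \textit{base point free in degree $\delta$} if its entries have degree at most $\delta$ and, for every prime $\mathfrak p$ of $A$, their homogenizations to degree $\delta$ have no common zero in $\mathbb P^1$ over the algebraic closure of the residue field of $\mathfrak p$. Then $\gamma V$ is base point free in degree $\delta$ for $\gamma\in\GL_r(K)$, and $V^{(k)}$ is base point free in degree $k\delta$.

\begin{Lemma}\label{lem:suslin}
Let $A$ be a finitely generated $K$-algebra, let $r\ge4$, and let $W\in A[T]^r$ be base point free in some degree. If $W(0)=(\alpha,0,\ldots,0)$, then finitely many moves take $W(1)$ to a row $(\alpha',0,\ldots,0)$.
\end{Lemma}

\begin{proof}
For a row $V$ that is base point free in degree $\delta$, set
\[
\rho(V)=\Res(V_1,V_2)\,\Res(V_3^2,V_4^2)\in A,
\]
the resultants being taken in the formal degrees $\delta$ and $2\delta$. We make two observations.

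(1) \textit{If $\theta,\eta\in A$ and $\eta-\theta\in\rho(V)A$, then two moves take $V(\theta)$ to $V(\eta)^{(4)}$.} Indeed, the resultant of two polynomials lies in the ideal that they generate in $A[T]$. Hence $\eta-\theta$ lies in both $(V_1(\theta),V_2(\theta))$ and $(V_3(\eta)^2,V_4(\eta)^2)$. It also divides every $V_i(\eta)-V_i(\theta)$. So a move with $J=\{1,2\}$ gives
\[
\bigl(V_1(\theta)^2,\ V_2(\theta)^2,\ V_3(\eta)^2,\ \ldots,\ V_r(\eta)^2\bigr),
\]
and a move with $J=\{3,\ldots,r\}$ then gives $V(\eta)^{(4)}$.

(2) \textit{Given finitely many primes of $A$, there is $\gamma\in\GL_r(K)$ such that $\rho(\gamma V)$ lies in none of them.} Indeed, consider binary forms without a common zero over an algebraically closed field. Some linear combination is nonzero, and a second one vanishes at none of its finitely many zeros. Hence, over the residue field of each prime, both factors of $\rho(\gamma V)$ are nonzero polynomials in the entries of $\gamma$. As $K$ is infinite, some matrix over $K$ is a zero neither of these finitely many polynomials nor of the determinant.

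Using (2), define $V^1=\gamma_1W$ and $V^{l+1}=\gamma_{l+1}(V^l)^{(4)}$ in such a way that $\rho_l:=\rho(V^l)$ lies in no minimal prime of $(\rho_1,\ldots,\rho_{l-1})$. The dimension of $A/(\rho_1,\ldots,\rho_l)$ drops at each step until this ring is zero. Therefore $\sum_{l=1}^Lc_l\rho_l=1$ for some $L\geq 1$ and some $c_l\in A$. Set $\theta_l=1-\sum_{i\le l}c_i\rho_i$, so that $\theta_0=1$ and $\theta_L=0$. By (1), moves give
\[
W(1)\to V^1(\theta_0)\to V^1(\theta_1)^{(4)}\to V^2(\theta_1)\to\cdots\to V^L(0)^{(4)}.
\]
The last row is obtained from $W(0)$ by constant invertible matrices and entrywise fourth powers. So it equals $\alpha^{4^L}v$ with $0\ne v\in K^r$. A move of type (a) finishes the proof.
\end{proof}

\begin{Theorem}\label{th:row}
Let $B=K[x_1,\ldots,x_d]$ and $u=x_1\cdots x_s$, where $0\le s\le d$. Let $r\ge4$, and let $Z\in B^r$ satisfy $\sqrt{(Z_1,\ldots,Z_r)}=(u)$. Then $Z\red(z,0,\ldots,0)$ for some $z\in B$.
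\end{Theorem}

\begin{proof}
Write $Z_i=uh_i$. We may assume that $h_1\ne0$. The elements $h_i$ generate the unit ideal of $\Lambda=B[1/u]$. For $a\in\Lambda$ let $\|a\|$ be the least $l\ge0$ with $u^la\in B$. For $F\in\Lambda[T,T^{-1}]$ let $\|F\|$ be the maximum over the coefficients. Then $\|F+G\|\le\max\{\|F\|,\|G\|\}$ and $\|FG\|\le\|F\|+\|G\|$.

\textit{Step 1. A change of variables.} Fix $N>\max\{1,\deg h_1\}$ and define a $K$-algebra homomorphism $\sigma\colon\Lambda\to\Lambda[T,T^{-1}]$ by
\[
\sigma(x_i)=x_iT^{N^i}\quad(i\le s),\qquad
\sigma(x_i)=x_i+T^{N^i}+T^{-N^i}-2\quad(i>s).
\]
Setting $T=1$ in $\sigma(a)$ gives back $a$. For a monomial $x^\alpha$, the highest and lowest powers of $T$ in $\sigma(x^\alpha)$ have the exponents
\[
\sum_{i\le s}\alpha_iN^i\pm\sum_{i>s}\alpha_iN^i,
\]
and both have the coefficient $\prod_{i\le s}x_i^{\alpha_i}$, a unit of $\Lambda$. For either sign, distinct monomials of $h_1$ give distinct exponents. Hence, for a suitable integer $k$,
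\[
H=T^k\sigma(h_1)^2
\]
is a polynomial in $\Lambda[T]$ whose constant and leading coefficients are units, and $H(1)=h_1^2$. Let $\delta=\deg H$. If $\delta=0$, then $Z_1$ divides a power of $u$. It then divides a power of each $Z_j$, and we are done. So assume $\delta\ge1$. Since $\sigma(h_1)$ is nilpotent modulo $H$, we can fix $\beta_j\in\Lambda[T,T^{-1}]$ with
\begin{equation}\label{eq:bezout}
\sum_{j=2}^r\beta_j\,\sigma(h_j)\equiv1\pmod H.
\end{equation}

\textit{Step 2. Polynomials of bounded degree.} Let $e\ge0$ and $n_2,\ldots,n_r\ge1$ be arbitrary integers, and set
\[
\lambda=\max\{e,n_2,\ldots,n_r\},\qquad
v=\bigl(h_1^2,\ u^eh_2^{n_2},\ \ldots,\ u^eh_r^{n_r}\bigr).
\]
The constants implied by $O(\lambda)$ below are independent of $e$ and the $n_j$.

Each $F\in\Lambda[T,T^{-1}]$ can be written as $F=\overline F+QH$ with $\overline F$ in the $\Lambda$-span of $T,\ldots,T^\delta$. To do so, remove the exponents above $\delta$ with the leading term of $H$, and the exponents below $1$ with its constant term. Removing one term increases $\|\cdot\|$ by at most a constant. Hence, if $\|F\|$ and the absolute values of the exponents of $T$ in $F$ are $O(\lambda)$, then $\|\overline F\|$ and $\|Q\|$ are $O(\lambda)$.

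Set $W_1=H$. For $j\ge2$ apply this division to obtain
\[
u^e\sigma(h_j)^{n_j}=W_j+Q_jH,
\]
and set $q_j=Q_j(1)$. Then
\begin{equation}\label{eq:v}
W_j(0)=0,\qquad v_1=W_1(1),\qquad v_j=W_j(1)+q_jW_1(1)\qquad(j\ge2).
\end{equation}
Raise (\ref{eq:bezout}) to the power $r\lambda$. Every term of the expansion is divisible by some $\sigma(h_j)^{n_j}$. This gives $\sum_{j\ge2}G_jW_j\equiv1\pmod H$, where $u^eG_j$ is an integer polynomial of degree $O(\lambda)$ in the fixed elements $\beta_i$ and $\sigma(h_i)$. Set $U_j=\overline{G_j}$ for $j\geq2$. The polynomial $1-\sum_{j\ge2}U_jW_j$ has degree at most $2\delta$. It is divisible by $H$ in $\Lambda[T,T^{-1}]$, and hence in $\Lambda[T]$ because $H(0)$ is a unit. Let $U_1$ be the quotient. We obtain
\begin{equation}\label{eq:UW}
\sum_{j=1}^rU_jW_j=1,\qquad\deg U_j\le\delta,\qquad\deg W_j\le\delta,
\end{equation}
and all of $\|U_j\|$, $\|W_j\|$, $\|q_j\|$ are $O(\lambda)$.

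\textit{Step 3. A universal sequence of moves.} Let $\mathbf U_j,\mathbf W_j$ $(1\le j\le r)$ be polynomials of degree $\delta$ with indeterminate coefficients. Let $A$ be the $K$-algebra generated by these coefficients, by an inverse of the coefficient of $T^\delta$ in $\mathbf W_1$, and by further indeterminates $\mathbf q_2,\ldots,\mathbf q_r$, subject to the relations $\sum_j\mathbf U_j\mathbf W_j=1$ and $\mathbf W_j(0)=0$ for $j\ge2$. The first relation excludes a common zero of $\mathbf W$ in the affine line, and the inverted coefficient excludes one at infinity. So $\mathbf W$ is base point free in degree $\delta$.

Define $\mathbf v\in A^r$ by the formulas (\ref{eq:v}). A move with $J=\{1\}$ takes $\mathbf v$ to $\mathbf W^{(2)}(1)$. By Lemma \ref{lem:suslin}, further moves lead to a row with only its first entry possibly nonzero. Fix this sequence of moves. It depends only on $K$, $r$ and $\delta$. Finitely many elements of $A$ occur in it as entries of rows, as elements $v_i'$, or as coefficients $a_{ij}$, and each is a polynomial in the generators of $A$.

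By (\ref{eq:v}) and (\ref{eq:UW}), there is a homomorphism $A\to\Lambda$ that sends $\mathbf v$ to $v$ and sends every generator to an element with $\|\cdot\|=O(\lambda)$. Hence there is a constant $C\ge1$, \textit{independent of $e$ and the $n_j$}, with the following property: a sequence of moves over $\Lambda$ takes $v$ to a row $(z',0,\ldots,0)$, and all elements occurring in this sequence have $\|\cdot\|\le C\lambda$.

\textit{Step 4. Clearing the poles.} Apply Lemma \ref{lem:weights} with $\varepsilon=1/(2C)$. It gives $e$, $n_j$ and $M\ge2C\lambda$ such that $Z\red u^Mv$. Let $y\to\widetilde y$ be any move of the sequence in Step 3, and let $M'\ge M$. We claim that $u^{M'}y\red u^{M''}\widetilde y$ in $B^r$ for some $M''\ge M'$. For type (a) this is clear. For type (b) and $i\notin J$ we have
\[
(u^{M'}y_i')^2-(u^{M'}y_i)^2=\sum_{j\in J}\bigl[u^{M'}a_{ij}(y_i+y_i')\bigr]\,u^{M'}y_j,
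\]
and the coefficients in brackets belong to $B$ because $M'\ge2C\lambda$. So we square the entries outside $J$, add to them these multiples of the entries in $J$, and then square the entries in $J$. The result is $u^{2M'}\widetilde y$, which proves the claim. Applying it to the moves in order proves the theorem.
\end{proof}

\section{Adding a linear space}

In this section we prove Theorem \ref{th:add}. The next lemma is the construction of \cite{Ba} and \cite{BT1}, essentially in the form used in the proof of (\cite{Ki}, Theorem 5.1), with arbitrary elements in place of variables. We include the short proof.

\begin{Lemma}\label{lem:det}
Let $m\ge1$, let $z,w,y_1,\ldots,y_m\in S$, and let $f_1,\ldots,f_m\in(y_1,\ldots,y_m)$. Then
\[
\ara\bigl((z,f_1,\ldots,f_m)\cap(w,y_1,\ldots,y_m)\bigr)\le m+1.
\]
\end{Lemma}

\begin{proof}
Write $f_i=\sum_ja_{ij}y_j$. Let $E$ be the $m\times m$ matrix $z\,\mathrm{Id}+(f_ia_{ij})$ and let $D=\det E$. Then $D\equiv z^m$ modulo $(f_1,\ldots,f_m)$. Set
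\[
g_0=(1+w)D-z^m,\qquad g_i=f_i^2+zy_i\quad(1\le i\le m).
\]
These elements lie in both ideals of the statement, and $g_i=\sum_jE_{ij}y_j$ for $i\ge1$.

Conversely, let $\mathfrak p$ be a prime containing $g_0,\ldots,g_m$. If $D\in\mathfrak p$, then $z\in\mathfrak p$ by $g_0$, and so all $f_i\in\mathfrak p$. If $D\notin\mathfrak p$, then all $y_j\in\mathfrak p$ by Cramer's rule. Hence all $f_i\in\mathfrak p$, and $g_0\equiv wD$ modulo $\mathfrak p$. Thus $w\in\mathfrak p$. In both cases $\mathfrak p$ contains one of the two ideals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:add}]
Set $r=\max\{\ara I,c+1,4\}$, and choose a row in $S^r$ that generates $I$ up to radical. Its image over the polynomial ring $B=S/P$ has radical $(u)$. Apply Theorem \ref{th:row} to this image and lift the operations to $S$. We obtain a row $(z,f_1,\ldots,f_{r-1})$ that generates $I$ up to radical and has all $f_i\in P$. Since $c\le r-1$, we can write $P=(y_1,\ldots,y_{r-1})$, allowing some $y_j$ to be zero. Now apply Lemma \ref{lem:det} with $m=r-1$.
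\end{proof}

\section{Skeleta and shellability}

In this section we apply Theorem \ref{th:add} to Stanley--Reisner ideals. Suppose that $F$ is attached to $\Delta$ along some $R$. By (\ref{eq:attach}) the theorem applies to $I_\Delta$ and $P_F$. The choice $w=0$ adds the simplex $\langle F\rangle$, and the choice $w=x_F$ adds the complex $\partial F$ of proper subsets of $F$. Hence
\begin{equation}\label{eq:step}
\ara I_{\Delta\cup\langle F\rangle},\ \ \ara I_{\Delta\cup\partial F}\ \le\ \max\{\ara I_\Delta,\ n-\sharp F+1,\ 4\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:skel}]
Replacing $\Sigma$ by $\Sigma^{[t+1]}$, we may assume that $\Sigma$ is shellable with all facets of cardinality $t+1$. We have $\height I_{\Sigma^{[t]}}=n-t$, so we must find $n-t$ equations.

Suppose $n-t\ge4$. Let $F_1,\ldots,F_m$ be a shelling, and set $\Gamma_k=\langle F_1,\ldots,F_k\rangle^{[t]}$, with $\Gamma_0$ the empty family. Then $\Gamma_k=\Gamma_{k-1}\cup\partial F_k$. A subset of $F_k$ contained in an earlier facet has at most $t$ elements, so it belongs to $\Gamma_{k-1}$. Hence $F_k$ is attached to $\Gamma_{k-1}$ along $R_k$. By (\ref{eq:step}) and induction, $\ara I_{\Gamma_k}\le n-t$ for all $k$. Since $\Gamma_m=\Sigma^{[t]}$, we are done.

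Suppose $n-t\le3$. Then $S/I_\Sigma$ is Cohen--Macaulay with $\pd S/I_\Sigma=n-t-1\le2$, so $\ara I_\Sigma=n-t-1$ by Lemma \ref{lem:two}. Let $g$ be the elementary symmetric polynomial of degree $t+1$. For every facet $F$ of $\Sigma$ we have $g\equiv x_F$ modulo $P_F$. Hence $I_{\Sigma^{[t]}}=\sqrt{I_\Sigma+(g)}$, and $n-t$ equations suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mono}]
Start with $\Delta^{[t]}$ and add the other faces of $\Delta$ one at a time, in order of increasing cardinality. When $F$ is added, all its proper subsets are present, so it is attached along $F$ itself. Also $n-\sharp F+1\le n-t$. The first assertion follows from (\ref{eq:step}). The second follows because $\ara I_{\Delta^{[t]}}\ge\height I_{\Delta^{[t]}}\ge n-t$.
\end{proof}

The following result contains Theorem \ref{th:shell}, because skeleta of shellable complexes are shellable. It asks for shellability only in the dimension given by the depth.

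\begin{Theorem}\label{th:depth}
Let $\Delta$ be a simplicial complex, and set $t=\depth S/I_\Delta$ and $p=\pd S/I_\Delta=n-t$.
\begin{enumerate}
\item[(i)] If $\Delta^{[t]}$ is shellable, then $p\le\ara I_\Delta\le p+1$.
\item[(ii)] If $p\ne3$ and $\Delta^{[t]}=\Sigma^{[t]}$ for some pure shellable complex $\Sigma$ of dimension $t$, then $\ara I_\Delta=p$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The lower bound is Theorem \ref{th:Ly}. By Lemma \ref{lem:two} we may assume that $p\ge3$.

(i) All facets of $\Delta^{[t]}$ have $t$ elements. Applying (\ref{eq:step}) along a shelling gives $\ara I_{\Delta^{[t]}}\le\max\{p+1,4\}=p+1$. Now use Theorem \ref{th:mono}.

(ii) Here $p\ge4$. Theorems \ref{th:mono} and \ref{th:skel} give $\ara I_\Delta\le\ara I_{\Sigma^{[t]}}=p$.
\end{proof}

As a consequence we can compute the arithmetical rank of many complexes that are not shellable.

\begin{Corollary}\label{cor:delete}
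Let $\Sigma$ be a pure shellable complex of dimension $t$, with $n-t\ge4$. Let $\Delta$ be any complex with $\Delta^{[t]}=\Sigma^{[t]}$. Then $\ara I_\Delta\le n-t$.

If $\Delta$ is obtained from $\Sigma$ by deleting some facets and keeping their proper faces, then either $\Delta$ is Cohen--Macaulay of dimension $t$, or
\[
\ara I_\Delta=\pd S/I_\Delta=n-t.
\]
\end{Corollary}

\begin{proof}
The upper bound follows from Theorems \ref{th:mono} and \ref{th:skel}. In the second statement $\dim S/I_\Delta\le t+1$. So $\depth S/I_\Delta\le t$ unless $\Delta$ is Cohen--Macaulay of dimension $t$. Then $\pd S/I_\Delta\ge n-t$, and Theorem \ref{th:Ly} applies.
\end{proof}

\begin{Remark}\rm
When $\Sigma$ consists of all subsets of $[n]$ with at most $t+1$ elements, the first assertion is the classical bound of Gr\"abe \cite{Gr} for an ideal with no generator of degree at most $t$ (see also \cite{SV}). Corollary \ref{cor:delete} replaces this complete skeleton by an arbitrary pure shellable complex.
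\end{Remark}

\end{document}
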